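# An oracle inequality for smoothing parameter selection in general smooth models

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a finite sample theory for Laplace approximate marginal likelihood (LAML) as a method of smoothing parameter estimation. The likelihood may have several linear predictors and need not be concave. The design, the penalty matrices and the number of smoothing parameters are arbitrary. One inequality, uniform in coefficients and smoothing parameters, shows that LAML can reward a poor fit only through the sum of the squared leverages. It follows that LAML selection satisfies an oracle inequality whenever the largest leverage is below a constant. For balanced designs this allows the number of coefficients to be proportional to the sample size $n$, where the original justification required $o(n^{1/3})$. Subtracting a multiple of the sum of squared leverages from the criterion removes the restriction altogether. Adaptive minimax rates for additive and tensor product models follow. A Poisson example shows that the leverage condition cannot be dropped for LAML itself. The results allow a small floor on the penalized Hessian. For concave log likelihoods the floor can be removed at the cost of logarithmic factors.

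## 1 Introduction

This paper concerns the statistical performance of the standard method for deciding how smooth the components of a smooth regression model should be. Wood, Pya and Säfken (2016, henceforth WPS) represent each component by a basis expansion with quadratic penalties, and choose all the smoothing parameters by maximizing LAML. Their method applies to almost any regular likelihood, but its supporting theory is much narrower. They argue consistency for a single cubic spline with $O(n^\alpha)$ coefficients, $\alpha<1/3$. They leave convergence rates open for $\alpha\ge1/5$, which is when the penalty continues to matter in the limit.

Related work is of three kinds. Exact marginal likelihood has been studied for Gaussian splines by Wahba (1985) and Serra and Krivobokova (2017). Rousseau and Szabó (2017) give general asymptotic oracle rates for it, under testing and entropy conditions that must be checked for each family of priors. A second literature asks when Laplace approximation is accurate (Shun and McCullagh, 1995; Spokoiny, 2023; Katsevich and Katsevich, 2026). For the uncorrected approximation these results need the squared dimension, or a power of an effective dimension, to be small relative to $n$. Finally, LAML itself is analysed by Kauermann et al. (2009) for a slowly growing basis, and by Kim (2026) for concave choice likelihoods with a fixed number of penalties and $p$ coefficients, $p^2\log p=o(n)$.

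The purpose here is to treat the WPS model class with independent observations as a whole, with no conditions on the shape of the penalties, on concurvity or on the smoothness of the truth. We do not show that the approximation is accurate. We show that its error cannot mislead the selection, which needs much less.

Section 2 sets out the framework. Section 3 gives the general results, with section 3.3 covering the special case of additive and tensor product models. Section 4 presents an example in which LAML fails. Proofs are in the appendices.

## 2 The general framework

Let $y_1,\ldots,y_n$, $n\ge2$, be independent. The log likelihood $l_i(\eta_i)$ of $y_i$ depends on a vector $\eta_i\in\mathbb R^d$ of linear predictors, and the support does not depend on $\eta_i$. The true value $\eta^0=(\eta^0_1,\ldots,\eta_n^0)$ need not lie in the space being fitted. The model is $\eta_i=X_i\beta$, or $\eta=X\beta$, with $X$ a fixed $nd\times p$ matrix. Write $l(\beta)=\sum_i l_i(X_i\beta)$ and $l_0=\sum_i l_i(\eta_i^0)$. The penalty matrix is
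$$S_\lambda=S_0+\sum_{j=1}^M\lambda_jS_j,\qquad \lambda\in[0,\infty)^M,\quad M\ge1.$$
The $S_j$ are arbitrary positive semi-definite matrices. The fixed positive definite $S_0$ replaces the usual improper prior by a vague proper one, and its size enters only logarithmically. Let $\hat\beta_\lambda$ be a global maximizer of $l(\beta)-\beta^{\sf T}S_\lambda\beta/2$.

Let $H(\beta)$ be the negative Hessian of $l$. Since $H+S_\lambda$ can be singular, some safeguard is needed. Fix $\delta\in[e^{-n},1/4]$ and put $\Lambda=\log(1/\delta)$. Let $\mathcal H$ be $H+S_\lambda$ with any of its eigenvalues relative to $X^{\sf T}X+S_\lambda$ that are below $\delta$ raised to $\delta$. The criterion is
$$\mathcal V(\lambda,\beta)=l(\beta)-\tfrac12\beta^{\sf T}S_\lambda\beta+\tfrac12\log|S_\lambda|-\tfrac12\log|\mathcal H|,\qquad \mathcal V(\lambda)=\mathcal V(\lambda,\hat\beta_\lambda).$$
This is exactly the log LAML whenever $H+S_\lambda\succeq\delta(X^{\sf T}X+S_\lambda)$.

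The results involve the following quantities, none of which depends on the response:
$$K_\lambda=XS_\lambda^{-1}X^{\sf T},\qquad A_\lambda=K_\lambda(I+K_\lambda)^{-1},\qquad Q_\lambda=\sum_i\{\operatorname{tr}(A_\lambda)_{ii}\}^2,\qquad L=M\log(n+p+\|K_0\|).$$
Here subscripts $ii$ denote $d\times d$ diagonal blocks and $K_0=XS_0^{-1}X^{\sf T}$. So $A_\lambda$ is the influence matrix with unit weights, and $Q_\lambda$ is its sum of squared leverages. Let $P$ project onto the columns of $X$, and let $h=\max_i\operatorname{tr}P_{ii}$. For balanced designs $h$ is of order $p/n$. Since $A_\lambda=PA_\lambda$, the Cauchy–Schwarz inequality gives
$$Q_\lambda\le h\operatorname{tr}A_\lambda^2\le d\operatorname{tr}A_\lambda^2\le d\log|I+K_\lambda|.\tag{1}$$
The loss of a fit $\eta$ is $D(\eta-\eta^0)$, where
$$D(v)=\sum_i\min(|v_i|^2,1).$$

### 2.1 Conditions on the likelihood

Let $g_i(v)=l_i(\eta_i^0+v)-l_i(\eta^0_i)$ and $g_i^-=\max(-g_i,0)$. Let $P_v$ be the distribution of $y_i$ at $\eta_i^0+v$. The following are assumed for all $i$, with constants $b,B\ge1$.

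**A1.** $g_i$ has four continuous derivatives and $E\nabla g_i(0)=0$. The matrix $\mathcal I_i=\operatorname{cov}\nabla g_i(0)=-E\nabla^2g_i(0)$ has eigenvalues in $[1/b,b]$.

**A2.** There is a function $F_i\ge1$ of $y_i$, with $E\exp(F_i/B)\le2$, that bounds the derivatives of $g_i$ of orders one to four on $|v|\le b$. For all $v$,
$$|\nabla g_i(v)|+\|\nabla^2g_i(v)\|\le F_i+Bg_i^-(v).$$

**A3.** For each $r>0$ there are $N_r$ and $c_r>0$ such that $\{|v|\ge r\}$ is covered by $N_r$ closed convex polyhedra, each with at most $N_r$ faces. Each polyhedron has an event $\mathsf E$ with $P_v(\mathsf E)-P_0(\mathsf E)\ge c_r$ for all $v$ within distance $c_r$ of it.

Throughout, $c$ and $C$ denote positive constants depending only on $d$ and the constants in A1–A3. They may change from line to line.

These conditions hold for the usual families when the $\eta^0_i$ lie in a fixed compact set. The derivatives are bounded for logistic, multinomial, ordered logistic and scaled t models. For negative binomial and beta models they are bounded by $C(1+y)$ and $C(1+|\operatorname{logit}y|)$ respectively. (Cut points, scale and shape parameters are fixed in these statements.) For the Poisson model, $e^\eta\le2g^-+C\{1+y\log(1+y)\}$. For the Gaussian location–scale model with $\sigma=\sigma_{\min}+e^{\eta_2}$, $\sigma_{\min}>0$, the derivatives are bounded by $C(1+z^2)$, where $z$ is the standardized residual. Also $z^2\le2g^-+z_0^2+C$, with $z_0$ its true value.

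On bounded sets A3 follows from identifiability, continuity and compactness. In the examples the remainder is covered by half spaces on which some event has vanishing probability under $P_v$ but not under $P_0$. In the location–scale case the compactness argument is applied to the mean and $\sigma\ge\sigma_{\min}$.

## 3 Smoothness selection

### 3.1 A bound for the criterion

**Theorem 1.** *Under A1–A3, for every $t\ge1$, with probability at least $1-e^{-t}$, the following holds simultaneously for all $\lambda$ and $\beta$:*
$$\mathcal V(\lambda,\beta)-l_0\le-c\{D(X\beta-\eta^0)+\operatorname{tr}A_\lambda^2\}+C\Lambda^3Q_\lambda+C\Lambda(L+t).$$

So a fit that is inaccurate, or needlessly variable, scores badly unless its leverages are large. There is no restriction on $p$, and $\beta$ need not maximize anything.

The usual route to such a bound, via information inequalities (Zhang, 2006), requires the complexity term to be inflated by a factor greater than one. LAML has no such factor. Suppose, for example, that $K_\lambda$ has many small eigenvalues, as for a weak random effect. Then the gain from fitting noise and the log determinant agree to first order, and only a term of order $\operatorname{tr}A_\lambda^2$ separates them.

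The proof preserves this cancellation. It bounds LAML by an exact marginal likelihood, using a Gaussian comparison of the kind in Kakade and Ng (2005). It then constructs a test, following the approach of Le Cam (1973) and Birgé (1983), that separates the truth from a Gaussian mixture with any covariance matrix.

### 3.2 An oracle inequality

The benchmark is the sum of squared bias, penalty and complexity,
$$R(\lambda)=\inf_\beta\{|X\beta-\eta^0|^2+\beta^{\sf T}S_\lambda\beta\}+\log|I+K_\lambda|,$$
where the infimum is over $\beta$ with $\max_i|X_i\beta-\eta^0_i|\le b$. No such restriction is placed on the estimates.

**Theorem 2.** *Under A1–A3 there are constants $c_0$ and $C_0$ with the following property. Suppose that either*

*(i) $\kappa=0$ and $h\le c_0\Lambda^{-3}$, or*

*(ii) $\kappa\ge C_0\Lambda^3$, with $h$ and $p$ arbitrary.*

*Fix $\lambda^\circ$ and $t\ge1$. With probability at least $1-e^{-t}$, every $\lambda$ such that*
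$$\mathcal V(\lambda)-\kappa Q_\lambda\ge\mathcal V(\lambda^\circ)-\kappa Q_{\lambda^\circ}-1$$
*satisfies*
$$D(X\hat\beta_\lambda-\eta^0)+\operatorname{tr}A_\lambda^2\le C\{R(\lambda^\circ)+\kappa Q_{\lambda^\circ}+\Lambda(L+t)\}.$$

Take $\delta$ and $\kappa$ fixed, and let $p$ and $\|K_0\|$ be at most polynomial in $n$. By (1), in either case a maximizer $\hat\lambda$ of the criterion satisfies
$$D(X\hat\beta_{\hat\lambda}-\eta^0)=O_p\Big\{\inf_\lambda R(\lambda)+M\log n\Big\}.$$
Each smoothing parameter therefore costs at most a multiple of $\log n$, however the penalties overlap. Three further points are worth noting.

1. Global optimization is not essential. An ascent algorithm started at $\lambda^\circ$ inherits the bound for $\lambda^\circ$.
2. The floor can only lower the criterion. So case (i) applies to a maximizer of unmodified LAML whenever the floor is inactive at that maximizer, which can be checked.
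3. If $l$ is concave, then $H+S_\lambda\succeq(X^{\sf T}X+S_\lambda)/(1+\|K_0\|)$. A floor with $\Lambda=O(\log n)$ is then never active. Unmodified LAML thus satisfies the oracle inequality, with remainder $M\log^2n$, whenever $h\le c/\log^3n$.

### 3.3 A special case: additive and tensor product models

Suppose that each linear predictor is a sum of a fixed number of terms $f_j$. Each $f_j$ is a function of $q_j$ covariates in $[0,1]$, and the covariate values are arbitrary. Represent $f_j$ by tensor product splines of fixed degree at least $s>q_j/2$, with a dyadic number of equal knot intervals in each coordinate. Give it one penalty $\lambda_{jl}\int(\partial_l^sf_j)^2$ per coordinate. Let $S_0$ represent $\omega\sum_j\int f_j^2$, where $\omega\le1$, and let $p$ and $1/\omega$ be at most polynomial in $n$.

Let the true $f_j$ be continuous, with $s$th modulus of smoothness $O(\Delta^{\alpha_{jl}})$ at step $\Delta$ in coordinate $l$, where $0<\alpha_{jl}\le s$. This includes functions that are Hölder of order $\alpha_{jl}$ in that coordinate. Put
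$$1/\alpha_j=\sum_l1/\alpha_{jl},\qquad e_j=n^{-\alpha_j/(2\alpha_j+1)}.$$
Assume that term $j$ has at least $e_j^{-1/\alpha_{jl}}$ knot intervals in coordinate $l$.

**Corollary.** *Assume A1–A3, and either case (i) of Theorem 2 with $\Lambda=O(\log n)$, or case (ii) with $\delta$ and $\kappa$ fixed. If $\hat\lambda$ maximizes the criterion to within $1$, then*
$$n^{-1}D(X\hat\beta_{\hat\lambda}-\eta^0)=O_p\Big(\sum_jn^{-2\alpha_j/(2\alpha_j+1)}\Big).$$

Each summand is the minimax rate for its term under a regular design (see Barron et al., 1999). The rate is attained without knowledge of the $\alpha_{jl}$ and without logarithmic loss. In particular, a cubic spline fitted to a twice continuously differentiable function achieves the rate $n^{-4/5}$ that WPS observed in simulation.

## 4 Example: rare counts in small groups

Laplace approximation is known to bias variance component estimates for sparse discrete data (Breslow and Lin, 1995; Joe, 2008). The next result shows that it can make the fit itself inconsistent, at any fixed level of leverage.

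Take $J$ groups of size $k$, so that $n=kJ$, and the Poisson model $\log Ey_i=\beta_0+b_{j(i)}$. The penalty is $(\beta_0^2+\sum_jb_j^2)/n+\lambda\sum_jb_j^2$. Let the $y_i$ actually be identically distributed, with mean $\theta/k$. Then $h=1/k$, $p=n/k+1$ and $\inf_\lambda R(\lambda)=O(\log n)$.

**Theorem 3.** *For every $k\ge1$ there are $\theta,\delta_0,c'>0$ with the following property. If $\delta\le\delta_0$, or if no floor is used, then with probability tending to one as $J\to\infty$, every $\lambda$ with $\mathcal V(\lambda)\ge\sup\mathcal V-1$ has*
$$D(X\hat\beta_\lambda-\eta^0)\ge c'n.$$

The term $Q_\lambda$ in Theorem 1 therefore cannot be removed, and no single positive bound on $h$ works for all models. For fixed $\delta$, the condition $h\to0$ is always enough. On the same data the corrected criterion of Theorem 2(ii), with $\delta$ and $\kappa$ fixed, has loss $O_p(\log n)$.

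## 5 Discussion

The condition governing LAML smoothness selection is small leverage, which is far weaker than the conditions under which Laplace approximation is known to be accurate. The form of $S_\lambda$ enters the proofs only through a covering number for the matrices $K_\lambda$. Other Gaussian prior families, such as kernels with unknown length scales, are therefore covered once that number is bounded.

Several limits remain. The observations are independent and their distribution belongs to the assumed family, so the Cox partial likelihood is not included. The constants, including $C_0$, are not sharp. We do not know whether the logarithmic factors for concave likelihoods without a floor are necessary. Finally, the benchmark is $R(\lambda)$ and not the risk at the best $\lambda$. Some such distinction is unavoidable, since marginal likelihood undersmooths very smooth functions (Wahba, 1985).

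## Appendix A Preliminaries

In Appendices A–E we replace $\eta_i$ by $\mathcal I_i^{1/2}\eta_i$, so that $\mathcal I_i=I$. This changes $D$, $\operatorname{tr}A_\lambda^2$, $Q_\lambda$, $\log|I+K_\lambda|$ and the constants by bounded factors only. The derivative bounds of A2 hold on the unit ball. With $G=X^{\sf T}X+S_\lambda$ in the new coordinates,
$$\mathcal H\succeq H+S_\lambda,\qquad \mathcal H\succeq(\delta/b)G.$$
"With high probability" means with probability at least $1-Ce^{-t}$. The factor $C$ is removed at the end by enlarging $t$.

Besides the Hoeffding, Bernstein and Gaussian concentration inequalities, we use the following results.

* Let $\zeta_1,\ldots,\zeta_n$ be independent bounded random vectors. A convex 1-Lipschitz function of $\zeta$ deviates from its mean by more than $u$ with probability at most $2e^{-cu^2}$ (Talagrand, 1996).
* If the $\zeta_i$ are also centred, and $\|N\|\le1$ with zero diagonal blocks, then $\Pr(|\zeta^{\sf T}N\zeta|>u)\le2\exp\{-c\min(u^2/\|N\|_F^2,u)\}$ (the Hanson–Wright inequality; Adamczak, 2015).
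* A set of $N\ge m$ polynomials of degree at most $p$ in $m$ variables has at most $(CpN/m)^m$ sign patterns (Warren, 1968; Pollack and Roy, 1993).

In Appendices A–D, $K$ is a fixed positive definite $nd\times nd$ matrix, and
$$A=K(I+K)^{-1},\qquad x=\operatorname{tr}A^2,\qquad a_i=\operatorname{tr}A_{ii}\le d,\qquad Q=\sum_ia_i^2\le dx.$$

**Lemma 1.** *Let $\Phi_i$ be a function of $y_i$ with $0\le\Phi_i\le C\min(F_i,\vartheta F_i^4a_i^2)$, where $\vartheta\ge1$. Then $\sum_i\Phi_i\le C'(\vartheta Q+t)$ with high probability.*

*Proof.* With $s=1/(2BC)$ we have $Ee^{s\Phi_i}\le1+sE\{\Phi_ie^{F_i/(2B)}\}\le\exp(C''\vartheta a_i^2)$. Now apply Markov's inequality. ∎

Put $\Delta_i=-\nabla^2g_i(0)-I$, which is centred with $\|\Delta_i\|\le2F_i$. By Bernstein's inequality, with high probability,
$$\Big|\sum_i\operatorname{tr}(A_{ii}\Delta_i)\Big|\le C(Q+t).\tag{2}$$

## Appendix B A covering lemma

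Balls for $D$ are unbounded, so the usual volume argument does not apply to them. The proof below combines a random sampling argument for packings (compare Haussler, 1995) with the leverage estimate from uniform sampling used by Cohen et al. (2015).

For each $i$ take at most $N$ hyperplanes in $\mathbb R^d$, including the faces of the cube $[-1,1]^d$. A *cell* is a set on which their sign pattern is constant. Put $\varrho_i(v,v')=0$ if $v$ and $v'$ lie in the same cell outside the cube. Otherwise put $\varrho_i(v,v')=|v-v'|$.

**Lemma 2.** *Let $\mathcal U\subset\mathbb R^{nd}$ be a subspace of dimension $m\ge1$, and let $u\ge m$ and $0<\epsilon\le1/2$. Every $\mathcal Z\subset\{z\in\mathcal U:D(z)\le u\}$ has a subset $\mathcal N$ with*
$$\log|\mathcal N|\le3\epsilon u+C_{\epsilon,N}\,m,$$
*such that each $z\in\mathcal Z$ has a $z^\circ\in\mathcal N$ with $\sum_i\varrho_i(z_i,z_i^\circ)^2\le2\epsilon u$.*

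*Proof.* Write $z_i=M_i\theta$ with $\theta\in\mathbb R^m$. For an index set $Z$ define
$$G_Z=\sum_{j\in Z}M_j^{\sf T}M_j,\qquad h_i(Z)=\lim_{r\downarrow0}\operatorname{tr}\{M_i(G_Z+rI)^{-1}M_i^{\sf T}\}\in[0,\infty].$$
Then $\sum_{j\in Z}h_j(Z)\le m$. The Woodbury formula gives $h_j(Z\cup\{j\})\ge\frac12\min\{h_j(Z),1\}$. Say that $Z$ *serves* $z$ if
$$\sum_{j\in Z}|z_j|^2\le4\epsilon u\qquad\text{and}\qquad\sum_{i=1}^n\min\{h_i(Z),1\}\le12u/\epsilon.$$

Let $Z$ contain each index independently with probability $\epsilon$, and fix $z\in\mathcal Z$. The set $\mathcal B=\{i:|z_i|>1\}$ has at most $u$ elements, so $Z$ avoids it with probability at least $e^{-2\epsilon u}$. Conditionally on this, $E\sum_{j\in Z}|z_j|^2\le\epsilon u$, and
$$m\ge E\sum_{j\in Z}h_j(Z)=\epsilon\sum_{j\notin\mathcal B}Eh_j(Z\cup\{j\})\ge\frac\epsilon2\sum_{j\notin\mathcal B}E\min\{h_j(Z),1\}.$$
Hence $E\sum_i\min\{h_i(Z),1\}\le2m/\epsilon+u\le3u/\epsilon$. By Markov's inequality, $Z$ serves $z$ with probability at least $e^{-2\epsilon u}/2$.

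Now fix a $Z$ that serves some point. The set $\mathcal S=\{i:h_i(Z)\ge1\}$ has at most $12u/\epsilon$ elements, and $\sum_{i\notin\mathcal S}h_i(Z)\le12u/\epsilon$. We classify the points served by $Z$ in two ways.

First, their restrictions $(z_i)_{i\notin\mathcal S}$ lie in an ellipsoid of dimension at most $m$ whose squared semi-axes sum to at most $48u^2$. By volume comparison and the arithmetic–geometric mean inequality, it can be split into at most $\{Cu/(\epsilon m)\}^{m/2}$ sets of squared diameter at most $\epsilon u$.

Second, for $i\in\mathcal S$ add a grid of hyperplanes that cuts the cube into cells of diameter at most $\epsilon/\sqrt{12}$. The hyperplanes for all $i\in\mathcal S$ produce at most $(C_{\epsilon,N}u/m)^m$ sign patterns in $\theta$.

There are thus at most $\exp(\epsilon u+C_{\epsilon,N}m)$ classes, and any two points in one class have $\sum_i\varrho_i^2\le2\epsilon u$.

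Suppose that the points of $\mathcal N\subset\mathcal Z$ pairwise violate this last inequality. Each $Z$ serves at most one of them per class. Averaging over $Z$ gives $|\mathcal N|e^{-2\epsilon u}/2\le\exp(\epsilon u+C_{\epsilon,N}m)$. A maximal such $\mathcal N$ has the required property. ∎

## Appendix C Testing against a Gaussian mixture

For $0<\tau\le1/2$, define
$$\chi(v)=\min\{1,(2|v|-1)_+\},\qquad \tilde P_v=\{1-\tau\chi(v)\}P_v+\tau\chi(v)P_0.$$
So $\tilde P_v=P_v$ for $|v|\le1/2$. For $v\in\mathbb R^{nd}$, $\tilde P_v$ denotes the product over $i$.

Let $U$ be spanned by the eigenvectors of $K$ with eigenvalues above 1, and let $\Gamma$ be $K$ with those eigenvalues replaced by 1. Then
$$A\preceq\Gamma\preceq2A,\qquad x\le\operatorname{tr}\Gamma^2\le4x,\qquad\dim U\le4x.$$
Let $\gamma\sim N(0,\Gamma)$. No constant in this appendix depends on $\tau$.

**Lemma 3.** *For $t\ge1$ there is an event $\mathcal E$ with $P_0(\mathcal E)\ge1-e^{-t}$ such that, for all $z\in U-\eta^0$,*
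$$E_\gamma\tilde P_{z+\gamma}(\mathcal E)\le\exp[-c\{D(z)+x\}+C(Q+t)].$$

*Proof.* **Step 1: a bounded score.** Choose a constant $F_*$ so large that
$$J_i=E\{\nabla g_i(0)\nabla g_i(0)^{\sf T}1(F_i\le F_*)\}\succeq I/2.$$
Put $T_i=J_i^{-1}\nabla g_i(0)1(F_i\le F_*)$, which is bounded. The function $v\mapsto E_0\{T_ie^{g_i(v)}\}$ has derivative $I$ at zero and bounded second derivatives on the unit ball. It is globally Lipschitz by A2, since $E_0e^{g_i}=1$ and $g_i^-e^{g_i}\le1$.

Let $\bar T_i=T_i-E_0T_i$, and let $\mu_i(v)$ be its mean under $\tilde P_v$. Then $\mu_i$ is bounded and Lipschitz, with $\mu_i(0)=0$. Write $e(v)=\min(|v|^2,|v|)$. For all $v$ and $v'$,
$$|\mu_i(v+v')-\mu_i(v)-v'|\le C\{\min(|v|,1)|v'|+e(v')\}.\tag{3}$$
This follows from Taylor's theorem if $|v|,|v'|\le1/4$, and from the Lipschitz property otherwise. Put $\mathsf e(\gamma)=\{\sum_ie(\gamma_i)^2\}^{1/2}$. This is 2-Lipschitz in $\gamma$, and $E\,\mathsf e(\gamma)^2\le12Q$.

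**Step 2: distant alternatives.** Let $u_0=C_1(x+t)$ and $u=2^ju_0$, $j\ge1$. Apply Lemma 2 to
$$\{z\in U-\eta^0:u/2<D(z)\le u\},$$
which lies in a subspace of dimension at most $4x+1$. Use the faces of the polyhedra in A3, for a small constant $r\le1$.

For $z^\circ\in\mathcal N$ put $w_i=\min(|z_i^\circ|,r)$, so that $r^2u/2\le|w|^2\le u$. Define $Y=\sum_iY_i$ as follows.

* If $|z_i^\circ|\le r$, let $Y_i=z_i^{\circ\sf T}\bar T_i$ and $b_i=z_i^\circ$.
* Otherwise let $Y_i=r\{1_{\mathsf E}-P_0(\mathsf E)\}$ and $b_i=0$, where $\mathsf E$ belongs to a polyhedron containing $z^\circ_i$.

Then $|Y_i|\le Cw_i$. If $z$ is approximated by $z^\circ$ and $\varrho_i=\varrho_i(z_i,z_i^\circ)$, the mean of $Y_i$ under $\tilde P_{z_i+\gamma_i}$ is at least
$$cw_i^2+b_i^{\sf T}\gamma_i-Cw_i\{\varrho_i+e(\gamma_i)\}.\tag{4}$$
In the first case, (3) with $v=0$ and the Lipschitz property give
$$|\mu_i(z_i+\gamma_i)-z_i^\circ-\gamma_i|\le C\{|z_i^\circ|^2+\varrho_i+e(\gamma_i)\}.$$
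This yields (4) if $r$ is small enough, and we now fix $r$. In the second case $z_i$ is within $\varrho_i$ of the polyhedron. The mean is then at least $rc_r/2$ unless $\varrho_i$ or $|\gamma_i|$ exceeds $c_r/2$, and it is always at least $-r$. Again (4) follows.

Sum (4) over $i$. We have $\sum_i\varrho_i^2\le2\epsilon u$, and $\sum_ib_i^{\sf T}\gamma_i$ is Gaussian with variance at most $u$. Also $Q\le du/C_1$. For small $\epsilon$ and large $C_1$, Gaussian concentration therefore shows that the mean of $Y$ given $\gamma$ is at least $2c_1u$, except with probability $2e^{-cu}$. Here $c_1$ and $c$ do not depend on $\epsilon$ or $C_1$.

By Hoeffding's inequality, the test that rejects when $Y>c_1u$ has both error probabilities at most $3e^{-cu}$. Take $\epsilon$ small and then $C_1$ large, so that $|\mathcal N|\le e^{cu/2}$ and the probability under $P_0$ of any rejection, over all $j$ and $z^\circ$, is at most $e^{-t}/2$. Let $\mathcal E$ require that there is no rejection. This proves the bound when $D(z)>u_0$.

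**Step 3: close alternatives.** Let $D(z)\le u_0$, and let $C_2\ge1$ be a large constant. If $x\le C_2(Q+t)$ the claim is trivial for large $C$. So assume $Q+t<x/C_2$, which gives $D(z)\le2C_1x$.

Let $\Gamma^\circ$ be $\Gamma$ with its diagonal blocks set to zero, so that $\|\Gamma^\circ\|\le1$ and $\|\Gamma^\circ\|_F^2\le4x$. Add to $\mathcal E$ the requirement
$$\bar T^{\sf T}\Gamma^\circ\bar T\le x/32.$$
By the Hanson–Wright inequality, this fails under $P_0$ with probability at most $2e^{-cx}\le e^{-t}/2$.

Now put $w_i=\min(|z_i|,1)$ and
$$N(\gamma)=\mathsf e(\gamma)+\Big\{\sum_i(w_i^2+a_i)|\gamma_i|^2\Big\}^{1/2}.$$
This is $C$-Lipschitz. Since $\sum_ia_iw_i^2\le\{QD(z)\}^{1/2}$, we have $EN^2\le C[Q+\{QD(z)\}^{1/2}]$. Hence for any fixed $\epsilon'>0$, if $C_2$ is large, $N\le\epsilon'\sqrt x$ except with probability $e^{-cx}$.

For any fixed vector $m$,
$$E\exp\{-|\Gamma^{1/2}(m+\gamma)|^2/2\}\le|I+\Gamma^2|^{-1/2}\le2^{-x/2}.$$
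So $|\Gamma^{1/2}(m+\gamma)|^2\ge x/3$ except with probability $e^{-x/6}$. Apply this with $m_i=\mu_i(z_i)$.

Write $\mu$ for the vector with blocks $\mu_i(z_i+\gamma_i)$. By (3), $|\mu-m-\gamma|\le CN(\gamma)$. Outside the two exceptional events, with $\epsilon'$ small and $C_2$ large, we obtain
$$\alpha:=\mu^{\sf T}\Gamma\mu\ge x/4,\qquad \sum_i\mu_i^{\sf T}\Gamma_{ii}\mu_i\le C\sum_ia_i(w_i^2+|\gamma_i|^2)\le\alpha/2.$$
Consequently $\mu^{\sf T}\Gamma^\circ\mu\ge\alpha/2$ and $|\Gamma^\circ\mu|^2\le3\alpha$.

Given such a $\gamma$, the blocks of $\zeta=\bar T-\mu$ are independent, bounded and centred. The Hoeffding and Hanson–Wright inequalities give
$$2\zeta^{\sf T}\Gamma^\circ\mu>-\alpha/4\qquad\text{and}\qquad\zeta^{\sf T}\Gamma^\circ\zeta>-\alpha/8,$$
except with probability $3e^{-cx}$. Then $\bar T^{\sf T}\Gamma^\circ\bar T>\alpha/8\ge x/32$, so $\mathcal E$ fails. Since $D(z)\le2C_1x$, this completes the proof. ∎

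## Appendix D The penalized likelihood and the log determinant

For a constant $\tau$ to be chosen, put
$$\sigma_i(v)=\{g_i^-(v)-\log(1/\tau)-F_i\}_+.$$
This vanishes for $|v|\le1$. Below, $v=\eta-\eta^0$, $w_i=\min(|v_i|,1)$ and $\sigma_i=\sigma_i(v_i)$.

**Lemma 4.** *There is a constant $\tau$ such that, with high probability, for all $\eta\in\mathbb R^{nd}$,*
$$\sum_i\{g_i(v_i)+\sigma_i\}-\tfrac12\eta^{\sf T}K^{-1}\eta-\tfrac12\log|I+K|\le-c\{D(v)+x\}+C(Q+t).$$

*Proof.* **Step 1: a tilted marginal likelihood.** Let $\tilde g_i(v)=\log(d\tilde P_v/dP_0)$. Use subscripts $U$ and $\perp$ for components in $U$ and its orthogonal complement. Define
$$\Psi(\eta)=D(\eta_U-\eta^0)+|\eta_\perp|^2-\operatorname{tr}K_\perp,\qquad Z=\int\exp\Big\{\sum_i\tilde g_i(v_i)+s\Psi(\eta)\Big\}\,\pi(d\eta),$$
where $\pi=N(0,K)$ and $s>0$ is small.

Under $\pi$ we can write $v=z+\gamma$, where $z\in U-\eta^0$ is independent of $\gamma$ and $z+\eta^0\sim N(0,K-\Gamma)$. Then
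$$\Psi\le2D(z)+\Psi',\qquad\Psi'=2|\gamma_U|^2+|\gamma_\perp|^2-\operatorname{tr}K_\perp.$$
The Gaussian moment generating function gives $Ee^{2s\Psi'}\le e^{Csx}$. By the Cauchy–Schwarz inequality and Lemma 3, for small $s$,
$$E_0(Z1_{\mathcal E})=E_\pi\{\tilde P_v(\mathcal E)e^{s\Psi}\}\le\exp\{-cx/2+Csx+C(Q+t)\}.$$
By Markov's inequality, $\log Z\le-cx/2+Csx+C(Q+t)$ with high probability.

For any $\eta$ let $\rho=N(\eta,A)$. Jensen's inequality gives
$$\log Z\ge E_\rho\Big(\sum_i\tilde g_i+s\Psi\Big)-\mathrm{KL}(\rho\|\pi),\qquad 2\,\mathrm{KL}(\rho\|\pi)=\eta^{\sf T}K^{-1}\eta+\log|I+K|-\operatorname{tr}A.$$
We have $D(z+z')\le2D(z)+2|z'|^2$, $\dim U\le4x$ and $\operatorname{tr}(K_\perp-A_\perp)\le2x$. Hence $E_\rho\Psi\ge D(v)/4-Cx$. Fixing $s$ small, we conclude that with high probability, for all $\eta$,
$$E_\rho\sum_i\tilde g_i+\tfrac12\operatorname{tr}A-\tfrac12\eta^{\sf T}K^{-1}\eta-\tfrac12\log|I+K|\le-c_2\{D(v)+x\}+C(Q+t).\tag{5}$$
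The constant $c_2$ does not depend on $\tau$.

**Step 2: removing the Gaussian average.** Put
$$\bar g_i=g_i+\sigma_i=\max\{g_i,-\log(1/\tau)-F_i\}.$$
By A2 this is $C_\tau F_i$-Lipschitz. Moreover $\tilde g_i\ge\bar g_i-2\tau$ everywhere. Indeed $\tilde g_i\ge g_i-2\tau$ always, $\bar g_i=g_i$ on the unit ball, and $\tilde g_i\ge\log\tau$ outside it. In particular $\tilde g_i\ge-C_\tau F_i$.

Let $\xi\sim N(0,A_{ii})$. We claim that
$$E\tilde g_i(v_i+\xi)\ge g_i(v_i)+\sigma_i+\tfrac12\operatorname{tr}\{A_{ii}\nabla^2g_i(0)\}-r_i,\tag{6}$$
where
$$r_i=\begin{cases}C_\tau F_i(a_iw_i+a_i^2)&|v_i|\le1/4,\\ 2\tau+C_\tau F_i\sqrt{a_i}&|v_i|>1/4.\end{cases}$$
The second case follows from the Lipschitz property. In the first case, $\tilde g_i(v_i+\xi)$ is at least the cubic Taylor polynomial of $g_i$ at $v_i$, minus $C_\tau F_i|\xi|^4$. For $|\xi|\le1/4$ this is Taylor's theorem, and for larger $\xi$ it follows from $\tilde g_i\ge-C_\tau F_i$. The odd terms have mean zero, $E|\xi|^4\le3a_i^2$, and $\|\nabla^2g_i(v_i)-\nabla^2g_i(0)\|\le F_iw_i$. This gives (6).

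Choose $\tau\le1/2$ with $32\tau\le c_2/4$. Maximizing $r_i-c_2w_i^2/2$ over $v_i$ shows that
$$r_i\le c_2w_i^2/2+C\min(F_i,F_i^4a_i^2).$$
Here we used $w_i\ge1/4$ in the second case, and $(y-\epsilon)_+\le y^4/\epsilon^3$ for $y\ge0$. Sum (6), apply Lemma 1 and (2), and substitute in (5). The two terms in $\operatorname{tr}A$ cancel, which proves the lemma. ∎

**Lemma 5.** *Fix $\epsilon>0$. With high probability, for all $\lambda$ with $K_\lambda\preceq K\preceq K_\lambda+2n^{-2}I$ and all $\beta$, writing $v=X\beta-\eta^0$,*
$$\log|\mathcal H|-\log|G|\ge-\epsilon D(v)-\sum_i\sigma_i-C_\epsilon(\Lambda^3Q+\Lambda t).$$

*Proof.* Put $\delta'=\delta/b$. Define a continuous function $\phi$ to equal $\log(1+e)$ on $[-1/2,1/2]$, to be linear on $[\delta'-1,-1/2]$ with $\phi(\delta'-1)=\log\delta'$, and to be constant beyond these intervals. Then:

* $\phi$ is nondecreasing, with Lipschitz constant and range at most $C\Lambda$;
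* $\phi(e)\le\log(1+e)$ for $e\ge\delta'-1$;
* $\phi(e)\ge e-C\Lambda e^2$ for all $e$.

By the Weyl and Lidskii inequalities (Bhatia, 1997), $\operatorname{tr}\phi(\cdot)$ is monotone on symmetric matrices. A perturbation changes it by at most $C\Lambda$ times the nuclear norm of the perturbation, and also by at most $C\Lambda$ times its rank.

For block diagonal $N$ write $\langle N\rangle=G^{-1/2}X^{\sf T}NXG^{-1/2}$. Since $XG^{-1}X^{\sf T}=A_\lambda\preceq A$, its nuclear norm is at most $\sum_ia_i\|N_i\|$, and $\|\langle N\rangle\|_F\le\|A^{1/2}NA^{1/2}\|_F$.

Let $W$ have blocks $W_i=-\nabla^2g_i(v_i)$. The two lower bounds on $\mathcal H$ in Appendix A give
$$\log|\mathcal H|-\log|G|\ge\operatorname{tr}\phi(\langle W-I\rangle).$$
By A2,
$$\|W_i-I-\Delta_i\|\le C(F_iw_i+\sigma_i).\tag{7}$$
Replace $W_i-I$ by its lower bound $\Delta_i-C(F_iw_i+\sigma_i)I$, and consider the three terms in turn.

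*The terms $\sigma_i$.* For a small constant $c_3$, those with $a_i\le c_3/\Lambda$ cost at most $\sum_i\sigma_i$ by the nuclear norm bound. The others form a matrix of rank at most $C\Lambda^2Q$, and cost at most $C\Lambda^3Q$.

*The terms $F_iw_i$.* These cost at most
$$C\Lambda\sum_ia_iF_iw_i\le\epsilon D(v)+C_\epsilon\Lambda\sum_i\min(F_i,\Lambda F_i^2a_i^2).$$
By Lemma 1 the last term is at most $C_\epsilon(\Lambda^2Q+\Lambda t)$ with high probability.

*The terms $\Delta_i$.* Let $\Delta_i'$ be $\Delta_i1(F_i^2a_i\le1)$ minus its mean. Then $a_i\|\Delta_i-\Delta_i'\|\le C\min(F_i,F_i^4a_i^2)$. By Lemma 1, $\langle\Delta-\Delta'\rangle$ has nuclear norm at most $C(Q+t)$ with high probability. Next,
$$\|A^{1/2}NA^{1/2}\|_F^2\le\sum_{i,j}\|N_i\|\|N_j\|\|A_{ij}\|_F^2\le\sum_ia_i\|N_i\|^2.$$
So $\|A^{1/2}\Delta'A^{1/2}\|_F$ is a convex 1-Lipschitz function of the independent bounded variables $\sqrt{a_i}\Delta'_i$. Its mean square is at most $CQ$, because the $\Delta_i'$ are centred. By Talagrand's inequality its square is at most $C(Q+t)$ with high probability.

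Finally $\|A-A_\lambda\|\le2n^{-2}$, so (2) and $\sum_iF_i\le C(n+t)$ give $|\operatorname{tr}\langle\Delta\rangle|\le C(Q+t)$. Applying $\phi(e)\ge e-C\Lambda e^2$ to $\langle\Delta'\rangle$ now yields $\operatorname{tr}\phi(\langle\Delta\rangle)\ge-C\Lambda(Q+t)$. None of the events used depends on $\lambda$ or $\beta$. ∎

## Appendix E Proofs of Theorems 1 and 2

*Proof of Theorem 1.* The entries of $K_\lambda$ are bounded in modulus by $\|K_0\|$. They are ratios of polynomials in $\lambda$ of degree at most $p$, with positive denominator $|S_\lambda|$. Compare each entry with every point of a grid of spacing $1/(dn^3)$. By the sign pattern bound, this partitions the $\lambda$ into at most $e^{CL}$ classes. Within a class the $K_\lambda$ differ by at most $n^{-2}$ in operator norm.

For each class take a member $\lambda'$ and set $K=K_{\lambda'}+n^{-2}I$. Apply Lemmas 4 and 5 to all these matrices, with $t+CL$ in place of $t$. For $\lambda$ in the class of $K$ and $\eta=X\beta$,
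$$\eta^{\sf T}K^{-1}\eta\le\beta^{\sf T}S_\lambda\beta,\qquad\log|I+K|\le\log|I+K_\lambda|+C,$$
$$x\ge\operatorname{tr}A_\lambda^2,\qquad Q\le2Q_\lambda+Cn^{-3}.$$
Thus Lemma 4 gives, for all $\lambda$ and $\beta$,
$$l(\beta)-l_0+\sum_i\sigma_i-\tfrac12\beta^{\sf T}S_\lambda\beta-\tfrac12\log|I+K_\lambda|\le-c\{D(v)+\operatorname{tr}A_\lambda^2\}+C(Q_\lambda+L+t).\tag{8}$$
Since $\log|G|-\log|S_\lambda|=\log|I+K_\lambda|$, the left side of (8) equals
$$\mathcal V(\lambda,\beta)-l_0+\sum_i\sigma_i+\tfrac12(\log|\mathcal H|-\log|G|).$$
Lemma 5 with $\epsilon=c$, together with $\Lambda\le n$, completes the proof. ∎

*Proof of Theorem 2.* Return to the original coordinates. The maximizer $\hat\beta_\lambda$ exists because A2 implies $g_i(v)\le F_i|v|$.

Write $R=R(\lambda^\circ)$, which we may assume finite, and let $\beta^\circ$ attain its infimum. With $v^\circ=X\beta^\circ-\eta^0$,
$$g_i(v_i^\circ)\ge\nabla g_i(0)^{\sf T}v_i^\circ-F_i|v_i^\circ|^2/2.$$
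Since $|v_i^\circ|\le b$, Bernstein's inequality gives $l(\beta^\circ)-l_0\ge-C(R+t)$ with high probability. The maximized penalized log likelihood at $\lambda^\circ$ is therefore at least $l_0-C(R+t)$. By (8) and (1), it follows that $\sum_i\sigma_i\le C(R+L+t)$ at $\hat\beta_{\lambda^\circ}$.

Let $a_i=\operatorname{tr}(A_{\lambda^\circ})_{ii}$. We have $H\preceq\sum_i\|W_i\|X_i^{\sf T}X_i$. Using $\delta\le1$, $\log(1+e)\le e$ and (7),
$$\log|\mathcal H|-\log|X^{\sf T}X+S_{\lambda^\circ}|\le\sum_ia_i\|W_i\|\le C\sum_ia_i(F_i+\sigma_i)\le C(R+L+t)$$
with high probability. The last step uses Bernstein's inequality and $\sum_ia_i\le R$. Hence
$$\mathcal V(\lambda^\circ)-l_0\ge-C(R+L+t).$$

Combine this with Theorem 1 and the assumed inequality between the criteria. In case (i), (1) shows that $C\Lambda^3Q_\lambda$ is at most half of $c\operatorname{tr}A_\lambda^2$ when $c_0$ is small. In case (ii) it is at most $\kappa Q_\lambda$ when $C_0$ is large. The result follows. ∎

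## Appendix F Proof of the corollary

Here $L=O(\log n)$, and constants may also depend on the model. The matrix $K_\lambda$ is a sum of contributions from the terms, and $\log|I+\cdot\,|$ is subadditive on positive semi-definite matrices. So it suffices to treat one term $f$ with $q$ covariates, and we drop the index $j$.

Choose dyadic spacings $\Delta_l\asymp e^{1/\alpha_l}$, where $e=n^{-\alpha/(2\alpha+1)}$, no finer than the knot spacings. Put $\lambda_l=n\Delta_l^{2s}$ and $N=\prod_l\Delta_l^{-1}$, so that $N\asymp ne^2$.

The tensor product quasi-interpolant $f^*$ on this mesh belongs to the model space. It satisfies $\|f-f^*\|_\infty\le Ce$ and $\|\partial_l^sf^*\|_\infty\le Ce\Delta_l^{-s}$ (Schumaker, 2007, chapters 6 and 12). The bias and penalty in $R$ are therefore $O(N)$, and the constraint in its definition holds for large $n$.

The penalty $\int(f^{(s)})^2$ on $[0,1]$ has uniformly bounded orthonormal eigenfunctions, with eigenvalues of order $(k-s)_+^{2s}$, $k\ge1$ (see Shang and Cheng, 2013). Their tensor products diagonalize all the penalties of the term. Passing from the spline space to the full space only increases the prior covariance. Subadditivity then bounds the log determinant, for any design, by
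$$\sum_{k_1,\ldots,k_q\ge1}\log\Big[1+\frac{C}{\omega/n+\sum_l\{\Delta_l(k_l-s)_+\}^{2s}}\Big].$$
The $s^q$ terms with all $k_l\le s$ contribute $O(\log n)$. The number of terms with $0<\max_l\Delta_l(k_l-s)_+\le r$ is at most $CN\max(r,r^q)$. Summing over dyadic $r$, and using $2s>q$, these contribute $O(N)$. Theorem 2 and (1) give the result. ∎

## Appendix G Proof of Theorem 3

The group totals $Y_j$ are independent Poisson variables with mean $\theta$. With $m_j=ke^{\beta_0+b_j}$, the log likelihood is a constant minus
$$\mathcal D=\sum_j\{Y_j\log(Y_j/m_j)-Y_j+m_j\}.$$
Put $r=\log(1/\theta)$ and choose $\lambda$ with $\lambda+1/n=r^{-2}$. The statements below hold with probability tending to one as $J\to\infty$, by the law of large numbers, and $o(1)$ refers to $\theta\to0$. At the truth, $\mathcal D\ge J\theta(r-1)$.

Consider the trial value with $ke^{\beta_0}=\theta/r$, with $b_j=0$ if $Y_j=0$, and with $m_j=Y_j$ otherwise. There $\mathcal D$ plus half the penalty is $J\theta\{1/2+o(1)\}$. Hence at the optimum
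$$\hat{\mathcal D}+\frac{\sum_j\hat b_j^2}{2r^2}+\frac{\hat\beta_0^2}{2n}\le J\theta\{1/2+o(1)\}.\tag{9}$$
There are $J\theta\{1+o(1)\}$ groups with $Y_j>0$. By (9) and the Cauchy–Schwarz inequality,
$$\sum_{Y_j>0}|\hat b_j|\le J\theta r\{1+o(1)\}.$$

The score equations are $\hat b_j=r^2(Y_j-\hat m_j)$ and $\sum_j(Y_j-\hat m_j)=\hat\beta_0/n$. The last quantity is bounded by (9). Therefore
$$\sum_{Y_j=0}r^2\hat m_j=\sum_{Y_j>0}\hat b_j+O(r^2)\le J\theta r\{1+o(1)\}.$$
For the other groups $r^2\hat m_j\le r^2Y_j+|\hat b_j|$. Jensen's inequality gives $\sum_{Y_j>0}\log(1+r^2\hat m_j)=O(J\theta\log r)$. Thus
$$\log|H+S_\lambda|-\log|S_\lambda|=\sum_j\log(1+r^2\hat m_j)+O(\log n)\le J\theta r\{1+o(1)\}.$$
For small fixed $\theta$, the unfloored criterion at this $\lambda$ consequently exceeds $l_0+J\theta r/3$.

The floor is inactive at this $\lambda$. If $\hat\beta_0+\log k<-r^3$, each group with $Y_j=1$ would contribute at least $\min(r^4/8,\,r^3/2-1)$ to the left side of (9), which is impossible. Also $\hat b_j\ge-r^2$ whenever $\hat m_j\le1$. So every $\hat m_j\ge\exp(-r^3-r^2)$, and we may take $\delta_0=\exp(-r^3-r^2)/k$.

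For every $\lambda$ we have $\mathcal V(\lambda)\le l(\hat\beta_\lambda)$, because $\mathcal H\succeq S_\lambda$. A near maximizer therefore has $l(\hat\beta_\lambda)-l_0\ge J\theta r/4$. Finally $g_i(v)\le F_i\min(|v|,1)$ with $F_i=C\{1+y_i\log(1+y_i)\}$, and $\sum_iF_i^2=O_p(n)$ with $n^{-1}\sum_iF_i^2$ converging to a constant. The Cauchy–Schwarz inequality gives $D\ge c'n$. ∎
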